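\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examp}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Unp}{\operatorname{Unp}}
\newcommand{\fbv}{\beta^{\operatorname{var}}}
\newcommand{\ubex}{\overline{\mathfrak{m}}}
\newcommand{\lbex}{\underline{\mathfrak{m}}}
\newcommand{\udimout}{\overline{\dim}^{\mathrm{out}}_M}
\newcommand{\ldimout}{\underline{\dim}^{\mathrm{out}}_M}

\title[Support measures and Minkowski dimension]{Support measures and Minkowski dimension: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

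\begin{document}

\begin{abstract}
Radunovi\'c and Winter showed that the upper outer Minkowski dimension of a compact set in $\R^d$ is the largest of the upper basic scaling exponents of its support measures. We give a short proof of their theorem, including its assertions on the lower exponents and on the zeroth support measure. The proof applies the Steiner formula, which defines the support measures, to two indicator functions, and uses the equivalence of norms on $\R^d$. No curvatures are involved. The same argument shows that the inequality for the lower exponents can be strict, as Radunovi\'c and Winter expected.
\end{abstract}

\maketitle

{\small \tableofcontents}

\section{Introduction}

In this note we give a short proof of the theorem of Radunovi\'c and Winter \cite[Thm.~3.8]{RW} that recovers the outer Minkowski dimension of a compact set $A\subset\R^d$ from its support measures.

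The support measures $\mu_0(A;\cdot),\ldots,\mu_{d-1}(A;\cdot)$ are the coefficients in the Steiner formula for arbitrary closed sets, established by Hug, Last and Weil \cite{HLW} following Stach\'o \cite{Stacho}. They are signed, and for a fractal set their total variation may be infinite. However, the total variation $\fbv_i(t)$ of $\mu_i(A;\cdot)$ on the normals of local reach greater than $t>0$ is finite. Its growth as $t\searrow0$ is measured by the \emph{basic scaling exponents} $\lbex_i(A)$ and $\ubex_i(A)$ of \cite{RW}; see also the survey \cite{Rad}. The principal assertion of the theorem, restated in full as Theorem~\ref{thm:main} below, is
\[
\udimout A=\max_{0\le i\le d-1}\ubex_i(A).
\]

The difficulty is to exclude cancellation: a priori, large positive and negative terms in the Steiner formula might add up to a small volume. In \cite{RW} this is done with curvature theory. The measures are represented as integrals of symmetric functions of the generalized principal curvatures \cite[Cor.~2.5]{HLW}. A pointwise inequality between these functions \cite[(2.21)]{HLW} is then integrated and compared with a curvature formula for the parallel volume \cite[(2.16)]{HLW}. The further assertion that $\mu_0(A;\cdot)$ never vanishes is deduced from results of Last \cite[Props.~2.2 and~2.3]{Last} on normals of infinite reach.

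We need none of these results. Let $A_t$ be the closed $t$-neighborhood of $A$, and take any Borel set $B$ of normals of local reach greater than $t$. The volume swept out by these normals between the distances $t/2$ and $s\le t$ is a polynomial in $s$. Its nonconstant coefficients are fixed multiples of the numbers $\mu_i(A;B)$, and its values lie between $0$ and the volume $V(A_t\setminus A_{t/2})$. A polynomial of bounded degree with small values has small coefficients, so that
\begin{equation}\label{eq:intro}
t^{d-i}\fbv_i(t)\le c\,V(A_t\setminus A_{t/2}).
\end{equation}
This rules out cancellation. As for $\mu_0(A;\cdot)$, if it vanished, the Steiner formula would give $V(A_r)=O(r^{d-1})$ as $r\to\infty$, although $A_r$ contains a ball of radius~$r$.

Reading off measures from the values of a Steiner polynomial is a classical device for convex bodies and sets of positive reach; see \cite[Ch.~4]{Schneider} and \cite[\S5]{Federer}. The closest precedent for our use of it is in \cite{RW} itself. In the proof of \cite[Thm.~6.5]{RW}, Lagrange interpolation and a Hahn decomposition bound $\fbv_i$ by support measures of parallel sets of $A$. Our observation is that this idea can be applied directly to Lebesgue measure, where it replaces the curvature estimates.

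Inequality \eqref{eq:intro} is stronger than its counterpart \cite[Prop.~4.4(i)]{RW}, which has $V(A_t\setminus A)$ on the right. Applied to a set constructed by Winter \cite{Winter}, it shows that all lower basic exponents can be smaller than the lower outer Minkowski dimension. This confirms the expectation in \cite[Rem.~3.10]{RW}.

{\bf Outline.} Section~\ref{sec:pre} contains the notation and the Steiner formula. In Section~\ref{sec:basic} we define the exponents and state the theorem, which is proved in Section~\ref{sec:proof}. The example of strict inequality is given in Section~\ref{sec:ex}. Statement numbers in \cite{RW} refer to its revised arXiv version.

\section{Preliminaries}\label{sec:pre}

Throughout, $d\ge2$, $I_d:=\{0,\ldots,d-1\}$, and $A\subset\R^d$ is nonempty and compact. We write $V$ for Lebesgue measure on $\R^d$ and $\kappa_k$ for the volume of the unit ball of $\R^k$, and we put $\omega_k:=k\kappa_k$ and $A_t:=\{y\in\R^d:\dist(y,A)\le t\}$.

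Let $\Unp(A)$ consist of those $y\notin A$ that have exactly one nearest point $\pi_A(y)$ in $A$. For such $y$ put
\[
\Pi_A(y):=\Bigl(\pi_A(y),\frac{y-\pi_A(y)}{\dist(y,A)}\Bigr).
\]
The image $N(A)$ of $\Pi_A$ is the \emph{generalized normal bundle} of $A$. The \emph{local reach} at $(x,u)\in N(A)$ is
\[
\delta(A,x,u):=\sup\{s>0:\pi_A(x+su)=x\}\in(0,\infty].
\]
The sets
\[
N_{>t}:=\{(x,u)\in N(A):\delta(A,x,u)>t\},\qquad t>0,
\]
increase to $N(A)$ as $t\searrow0$. All these sets and maps are Borel measurable, cf.~\cite{HLW}. For $s>0$ and $(x,u)\in N_{>s}$ we have
\begin{equation}\label{eq:ray}
\dist(x+su,A)=s\qquad\text{and}\qquad\Pi_A(x+su)=(x,u).
\end{equation}
Indeed, for some $s'>s$ the closed ball of radius $s'$ about $x+s'u$ meets $A$ only in $x$, and it contains the closed ball of radius $s$ about $x+su$.

The support measures are defined by the following theorem; compare \cite[Thm.~2.1]{RW}.

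\begin{theorem}[General Steiner formula {\cite[Thm.~2.1]{HLW}}]\label{thm:steiner}
There are unique set functions $\mu_0(A;\cdot),\ldots,\mu_{d-1}(A;\cdot)$, defined on the Borel sets contained in some $N_{>t}$, with the following properties. Their restrictions to each $N_{>t}$, $t>0$, are finite signed measures, and
\begin{equation}\label{eq:steiner}
\int_{\R^d\setminus A}f(y)\,\dd y=\sum_{j=0}^{d-1}\omega_{d-j}\int_0^\infty s^{d-j-1}\int_{N_{>s}}f(x+su)\,\mu_j(A;\dd(x,u))\,\dd s
\end{equation}
for every bounded Borel function $f:\R^d\to\R$ with compact support.
\end{theorem}

The total variation $|\mu_j|(A;\cdot)$ extends to a measure on $N(A)$ by monotone convergence.

Theorem~\ref{thm:steiner} is the only fact about support measures that we use. We apply it only to functions $f$ that vanish near $A$, for which \eqref{eq:steiner} involves only finite measures. In particular, the integrability of $|\mu_j|(A;\cdot)$ near $\delta=0$, which is also part of \cite[Thm.~2.1]{HLW}, is not needed. It is recovered in Corollary~\ref{cor:int}.

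\section{Basic scaling exponents}\label{sec:basic}

The \emph{upper outer Minkowski dimension} of $A$ is
\begin{equation}\label{eq:dim}
\udimout A:=\inf\Bigl\{q\ge0:\limsup_{t\searrow0}t^{q-d}\,V(A_t\setminus A)=0\Bigr\}.
\end{equation}
The same expression with $\liminf$ defines $\ldimout A$. Both numbers are at most $d$, since $V(A_t\setminus A)\to0$ as $t\searrow0$.

\begin{definition}[Basic exponents {\cite[Def.~3.6]{RW}}]
For $i\in I_d$ and $t>0$ let $\fbv_i(t):=|\mu_i|(A;N_{>t})$. The \emph{upper $i$-th basic scaling exponent} of $A$ is
\begin{equation}\label{eq:exp}
\ubex_i(A):=\inf\Bigl\{q\in\R:\limsup_{t\searrow0}t^{q-i}\fbv_i(t)=0\Bigr\}.
\end{equation}
The same expression with $\liminf$ defines the \emph{lower} exponent $\lbex_i(A)$.
\end{definition}

Each $\fbv_i$ is finite and nonincreasing, and $\lbex_i(A)\le\ubex_i(A)$.

\begin{theorem}[Radunovi\'c and Winter {\cite[Thm.~3.8]{RW}}]\label{thm:main}
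For every nonempty compact set $A\subset\R^d$ and every $i\in I_d$, either
\begin{enumerate}
\item[(a)] $\mu_i(A;\cdot)\equiv0$ and $\lbex_i(A)=\ubex_i(A)=-\infty$, or
\item[(b)] $i\le\lbex_i(A)\le\ubex_i(A)$.
\end{enumerate}
Moreover, $\mu_0(A;\cdot)\not\equiv0$, and
\begin{equation}\label{eq:main}
\max_{i\in I_d}\ubex_i(A)=\udimout A,\qquad
\max_{i\in I_d}\lbex_i(A)\le\ldimout A.
\end{equation}
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first compare the functions $\fbv_i$ with the volumes of shells around $A$, in both directions. The theorem is then read off from these two estimates. At the end of the section we record a consequence for integrability.

\begin{proposition}\label{prop:shell}
There is a constant $c>0$, depending only on $d$, such that
\begin{equation}\label{eq:upper}
t^{d-i}\fbv_i(t)\le c\,V(A_t\setminus A_{t/2})\qquad\text{for all } i\in I_d \text{ and } t>0.
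\end{equation}
Conversely,
\begin{equation}\label{eq:lower}
V(A_r\setminus A_t)\le\sum_{j=0}^{d-1}\kappa_{d-j}\,r^{d-j}\fbv_j(t)\qquad\text{for all } 0<t<r.
\end{equation}
\end{proposition}

\begin{proof}
For $a=(a_0,\ldots,a_{d-1})\in\R^d$ consider the polynomial
\[
P_a(\lambda):=\sum_{j=0}^{d-1}\kappa_{d-j}\,(\lambda^{d-j}-2^{j-d})\,a_j .
\]
It is the zero polynomial only if $a=0$, so $\|a\|:=\max_{1/2\le\lambda\le1}|P_a(\lambda)|$ is a norm on $\R^d$. By the equivalence of norms, there is a constant $c=c(d)$ such that $|a_i|\le\frac c2\|a\|$ for all $a$ and $i$.

Fix $t>0$ and a Borel set $B\subset N_{>t}$, and put $a_j:=t^{d-j}\mu_j(A;B)$. For $\lambda\in[1/2,1]$ let
\[
E_\lambda:=\Pi_A^{-1}(B)\cap(A_{\lambda t}\setminus A_{t/2}).
\]
By \eqref{eq:ray}, a point $x+su$ with $(x,u)\in N_{>s}$ lies in $E_\lambda$ exactly when $(x,u)\in B$ and $t/2<s\le\lambda t$. For these $s$ we have $B\subset N_{>s}$. Hence \eqref{eq:steiner}, applied to the indicator function of $E_\lambda$, gives
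\[
V(E_\lambda)=\sum_{j=0}^{d-1}\omega_{d-j}\,\mu_j(A;B)\int_{t/2}^{\lambda t}s^{d-j-1}\,\dd s=P_a(\lambda).
\]
Since $E_\lambda\subset A_t\setminus A_{t/2}$ for every $\lambda\in[1/2,1]$, it follows that
\[
t^{d-i}\,|\mu_i(A;B)|=|a_i|\le\tfrac c2\|a\|\le\tfrac c2\,V(A_t\setminus A_{t/2}).
\]
Taking for $B$ the two parts of a Hahn decomposition of $N_{>t}$ with respect to $\mu_i(A;\cdot)$, and adding, we obtain \eqref{eq:upper}.

For the indicator function of $A_r\setminus A_t$, equations \eqref{eq:ray} and \eqref{eq:steiner} give
\[
V(A_r\setminus A_t)=\sum_{j=0}^{d-1}\omega_{d-j}\int_t^r s^{d-j-1}\mu_j(A;N_{>s})\,\dd s.
\]
This implies \eqref{eq:lower}, because $\mu_j(A;N_{>s})\le\fbv_j(t)$ for $s\ge t$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
\emph{The alternative.} If $\mu_i(A;\cdot)\equiv0$, then $\fbv_i\equiv0$ and (a) holds. Otherwise $\fbv_i(t_0)>0$ for some $t_0\in(0,1)$. As in \cite{RW}, monotonicity gives $t^{q-i}\fbv_i(t)\ge\fbv_i(t_0)$ for all $q\le i$ and $t\le t_0$, and (b) follows.

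\emph{The zeroth measure.} Since $A_r$ contains a ball of radius $r$, the left side of \eqref{eq:lower} is at least $\kappa_dr^d-V(A_t)$. Divide \eqref{eq:lower} by $\kappa_dr^d$ and let $r\to\infty$ with $t$ fixed. This gives $\fbv_0(t)\ge1$. Thus $\mu_0(A;\cdot)\not\equiv0$, and $\ubex_0(A)\ge0$ by (b).

\emph{The exponents are at most the dimensions.} By \eqref{eq:upper},
\[
t^{q-i}\fbv_i(t)\le c\,t^{q-d}\,V(A_t\setminus A)
\]
for all $q\in\R$ and $t>0$. Taking upper and lower limits as $t\searrow0$ and comparing \eqref{eq:dim} with \eqref{eq:exp}, we get $\ubex_i(A)\le\udimout A$ and $\lbex_i(A)\le\ldimout A$.

\emph{Equality for the upper exponents.} Suppose that $\max_j\ubex_j(A)<q<\udimout A$. Then $0<q<d$, and $\fbv_j(t)\le t^{j-q}$ for all $j\in I_d$ and all small $t$. By \eqref{eq:lower}, there is a constant $C$ such that $V(A_t\setminus A_{t/2})\le Ct^{d-q}$ for all small $t$. Since $A$ is closed, for such $t$ we have
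\[
V(A_t\setminus A)=\sum_{k=0}^\infty V(A_{2^{-k}t}\setminus A_{2^{-k-1}t})\le\frac{C\,t^{d-q}}{1-2^{q-d}}.
\]
Hence $\udimout A\le q$, a contradiction.
\end{proof}

The following estimate is the one that \cite{RW} obtains from the curvature theory of \cite{HLW}, in the proof of \cite[Prop.~4.4]{RW}. It was not used above, and it follows from Proposition~\ref{prop:shell}.

\begin{corollary}\label{cor:int}
For all $i\in I_d$ and $r>0$,
\[
\int_{N(A)}\min\{r,\delta(A,x,u)\}^{d-i}\,|\mu_i|(A;\dd(x,u))\le c\,(d-i)(\log2)\,V(A_r\setminus A).
\]
\end{corollary}

\begin{proof}
By Tonelli's theorem and \eqref{eq:upper}, the left side equals
\[
(d-i)\int_0^r t^{d-i}\fbv_i(t)\,\frac{\dd t}{t}\le c\,(d-i)\int_0^r V(A_t\setminus A_{t/2})\,\frac{\dd t}{t}.
\]
A point at distance $\rho>0$ from $A$ lies in $A_t\setminus A_{t/2}$ exactly when $\rho\le t<2\rho$. By Tonelli's theorem again, the last integral is at most $(\log2)\,V(A_r\setminus A)$.
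\end{proof}

\section{An example}\label{sec:ex}

We show that the inequality in \eqref{eq:main} can be strict for every $d\ge2$. The set below is Winter's set $F_d(\frac14,\frac13)$ from \cite{Winter}, where it separates the lower $S$-dimension from the lower Minkowski dimension. The latter is computed in \cite[Thm.~2.2]{Winter}; we include a proof of the bound that we need. What we add is the estimate for the basic exponents, which by \eqref{eq:upper} requires no knowledge of the support measures of the set.

\begin{examp}[Strict inequality for the lower exponents]
For $k\ge1$ let $\ell_k:=2^{-2^k}$ and $n_k:=\ell_k^{-1/2}=2^{2^{k-1}}$, and put $L:=\sum_k n_k\ell_k<\infty$. Remove adjacent open intervals from $[0,L]$, going from left to right: first $n_1$ of length $\ell_1$, then $n_2$ of length $\ell_2$, and so on. Let $F$ be the remaining compact set, and put
\[
A:=F\times[0,1]^{d-1},\qquad K:=[0,L]\times[0,1]^{d-1}.
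\]
Outside the box $K$ we have $V(A_t\setminus K)\le V(K_t\setminus K)=O(t)$ as $t\searrow0$. For $y\in K$ we have $\dist(y,A)=\dist(y_1,F)$, and therefore
\[
v(t):=V\bigl(K\cap(A_t\setminus A)\bigr)=\sum_{j=1}^\infty n_j\min\{\ell_j,2t\}.
\]

If $\ell_{k+1}\le2t\le\ell_k$, then the terms $j=k$ and $j=k+1$ give
\[
v(t)\ge2t\,\ell_k^{-1/2}+\ell_k\ge t^{2/3}.
\]
For the last inequality, use the second summand if $\ell_k\ge t^{2/3}$ and the first otherwise. Hence $\ldimout A\ge d-\frac23$.

Now let $t=\ell_{k+1}$, so that $n_k=t^{-1/4}$. The terms with $j>k$ are the same in $v(t)$ and $v(t/2)$. Since $n_{j+1}\ge2n_j$, we get
\[
v(t)-v(t/2)\le t\,(n_1+\cdots+n_k)\le2t\,n_k=2t^{3/4}.
\]
Thus $V(A_t\setminus A_{t/2})=O(t^{3/4})$ along the sequence $t=\ell_{k+1}$. By \eqref{eq:upper}, $t^{q-i}\fbv_i(t)$ tends to $0$ along this sequence for all $q>d-\frac34$ and $i\in I_d$. Consequently,
\[
\max_{i\in I_d}\lbex_i(A)\le d-\tfrac34<d-\tfrac23\le\ldimout A.\qquad\lozenge
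\]
\end{examp}

\end{document}
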